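# A short proof of the absence of pinning for low temperature Ising polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low temperature contours of the 2D Ising model and of the (2+1)D SOS model are self-interacting lattice paths. A wall modifies the interaction, and the modification may attract the contour. Ioffe, Shlosman and Toninelli proved that it changes the half-plane partition function by at most a bounded factor. We give a short self-contained proof, for the same range $\chi>1/2$ of decay rates and for every orientation of the wall. The competition between attraction and entropic repulsion is settled by a one-step inequality for a concave function of the height. The random walk estimates that remain may have temperature-dependent constants, and are elementary.

## 1. Introduction

At a large inverse temperature $\beta$, the cluster expansion gives an Ising interface, or an SOS level line, a weight of the form
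$$
w(\gamma)=\exp\Big[-\beta|\gamma|+\sum_{\mathcal C}\Phi(\mathcal C;\gamma)\Big].\tag{1.1}
$$
The sum runs over clusters $\mathcal C$ adjacent to the contour $\gamma$, and $\Phi$ is small and decays quickly with the size of $\mathcal C$. A wall has two effects. It confines $\gamma$ to a half-plane, which produces entropic repulsion. It also changes $\Phi$ on the clusters that cross it, by an amount of unknown sign.

Ioffe, Shlosman and Toninelli [IST] proved that repulsion wins. The difficulty is that both effects vanish as $\beta\to\infty$. With the decay rate $\chi$ defined below, a contact with the wall earns a reward of order $e^{-2\chi\beta}$, while the transversal variance of the contour per unit length can be as small as $e^{-\beta}$. This explains the condition $\chi>1/2$.

The proof in [IST] uses Ornstein–Zernike theory to replace the contour by an effective random walk, and then solves a recursion for the pinned two-point function. The recursion requires Green function bounds that are sharp in both the distance and $\beta$. These come from low temperature asymptotics of the Wulff shape, a local limit theorem covering Poissonian and Gaussian scales, the Alili–Doney identity, and moment bounds for ladder heights.

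We keep the effective walk and replace the rest by two observations.

1. A concave function of the height, multiplied by the exponential of *twice* the accumulated reward, is a supermartingale. The only lower bound on fluctuations needed for this is that one step changes the height by at least $1/2$ with probability at least $e^{-\beta}/4$.
2. By the inequality $e^{a+b}\le\frac12(e^{2a}+e^{2b})$, it is enough to reward one half of the contour. The supermartingale controls that half. The other half is an ordinary killed walk, for which bounds with arbitrary $\beta$-dependent constants suffice.

The effective walk itself is constructed by a direct count, so no result of Ornstein–Zernike theory is quoted. Beyond textbook probability, we use only Harris' inequality.

Several ingredients are borrowed. The comparison with a wall potential and the passage to positive weights follow [IST], where the latter is credited to Dobrushin and Shlosman. Irreducible decompositions and their exponential tilts are the standard tools of [DKS, CIV, IV]. Positive supersolutions are a classical way to exclude bound states. For the killed walk we use the cyclic shift argument [S], the splitting of a bridge into three parts (see e.g. [DW]), and the use of positive association to bound survival probabilities, as in [DSW].

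The closest other work is that of Caputo, Martinelli and Toninelli [CMT]. By an induction on scales, they treat directed walks, and self-avoiding paths with $\Phi=0$, above a horizontal wall. The theorem of [IST] is an input to the Brownian excursion limit in [CKL]; see also [CHKS] for recent half-plane estimates. We know of no second proof of it in full generality.

## 2. The Main Result

### 2.1. The contour ensemble

We shift the lattice so that contours live on $\mathbb Z^2$. Sites of the spin system become closed unit squares, called *plaquettes*.

A *contour* $\gamma:x\mapsto y$, with $x\ne y$, is a nearest-neighbour path $(\gamma_0,\dots,\gamma_k)$ with distinct bonds that obeys the south-west splitting rule. That is, if $\gamma$ passes twice through a vertex, then the two bonds of each passage lie on the same side of the line of slope $1$ through that vertex. We put $|\gamma|=k$. (Counting sets of bonds instead of paths changes each partition function by a factor at most $9$, because the rule fixes the order of the bonds except at the two endpoints.)

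A *cluster* is a finite connected union of plaquettes, and $\operatorname{diam}\mathcal C\ge1$ is its diameter in the sup-norm. The set $\Delta_\gamma$ consists of the plaquettes that have a side in $\gamma$, or whose south-west or north-east corner lies on $\gamma$. The weight $w$ is given by (1.1), where $\Phi(\mathcal C;\gamma)=0$ unless $\mathcal C$ contains a plaquette of $\Delta_\gamma$. We assume the following.

**(P1) Locality.** $\Phi(\mathcal C;\gamma)$ depends on $\gamma$ only through the plaquettes of $\Delta_\gamma$ that belong to $\mathcal C$.

**(P2) Decay.** For every contour $\gamma$, plaquette $\sigma$ and integer $r\geq1$,
$$
\sum_{\mathcal C\supset\sigma,\ \operatorname{diam}\mathcal C=r}|\Phi(\mathcal C;\gamma)|\le e^{-\chi\beta(r+1)} .
$$

**(P3) Translation invariance.** $\Phi(\mathcal C+v;\gamma+v)=\Phi(\mathcal C;\gamma)$ for all $v\in\mathbb Z^2$.

### 2.2. The modified potential

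For a unit vector $\mathsf n$, let $\mathcal H=\{v:v\cdot\mathsf n\ge0\}$. Let $\mathcal B$ be the set of lattice points of $\mathcal H$ at sup-distance $1$ from $\mathbb Z^2\setminus\mathcal H$.

Let $\tilde\Phi$ satisfy (P1) and (P2), and agree with $\Phi$ on all clusters contained in $\mathcal H$. Write $\tilde w$ for the corresponding weight, and set
$$
\mathcal Z(x,y)=\sum_{\gamma:x\mapsto y}w(\gamma),\qquad
\mathcal Z^+(x,y)=\sum_{\substack{\gamma:x\mapsto y\\ \gamma\subset\mathcal H}}w(\gamma),\qquad
\tilde{\mathcal Z}^+(x,y)=\sum_{\substack{\gamma:x\mapsto y\\ \gamma\subset\mathcal H}}\tilde w(\gamma).
$$

**Theorem 1** ([IST, Theorem 1]). *Let $\chi>1/2$ and let $\beta\ge\beta_0(\chi)$. There are constants $c_1(\beta),c_2(\beta)>0$ such that, for every $\mathsf n$ and all distinct $x,y\in\mathcal B$,*
$$
c_1(\beta)\,\mathcal Z^+(x,y)\le\tilde{\mathcal Z}^+(x,y)\le c_2(\beta)\,\mathcal Z^+(x,y).\tag{2.1}
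$$
*Moreover, as $x\to\infty$ in $\mathcal B$, the following limits exist and are equal:*
$$
-\lim\frac{\log\mathcal Z(0,x)}{\beta\|x\|_2}=-\lim\frac{\log\tilde{\mathcal Z}^+(0,x)}{\beta\|x\|_2}.\tag{2.2}
$$

### 2.3. Comments on the hypotheses

The paper [IST] also assumes that the surface tension has all the symmetries of the lattice. We do not need this.

In [IST] the decay bound is written for individual clusters, and is then summed over all clusters meeting a bond (see the constant $c(\beta)$ in Section 3.1 there). For large $r$, the number of clusters of diameter $r$ containing a given plaquette is at least $2^{cr^2}$. So that summation tacitly requires a summed bound, which (P2) makes explicit.

Without such a requirement the statement would be false. Take $\Phi=0$ and a horizontal wall. Let $\tilde\Phi=e^{-\chi\beta(r+1)}$ on the clusters of one large diameter $r$ that meet $\Delta_\gamma$ and are not contained in $\mathcal H$. The straight contour then earns at least $2^{cr^2}e^{-\chi\beta(r+1)}\gg\beta$ per bond, and pinning occurs.

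The bound for individual clusters does imply (P2), with any smaller $\chi$ and $\beta$ large, if at most exponentially many clusters of diameter $r$ contribute at each plaquette. It also does so if the diameter is replaced by the usual size of a cluster, the length of a shortest connected set of bonds containing its boundary, as in [DKS, CKL]. Since $\chi>1/2$ is an open condition, nothing is lost in either case.

### 2.4. Organization of the paper

Section 3 reduces Theorem 1 to three bounds on partition functions, stated as Theorem 2. Section 4 constructs the irreducible decomposition. Section 5 proves the supermartingale inequality and states two estimates on the effective walk. Section 6 deduces Theorem 2, and Section 7 proves the two estimates.

**Notation for constants.** We may assume $\chi\le1$, and $\beta$ is always large in terms of $\chi$. Constants $K$ depend at most on $\chi$. Constants $c,C>0$ may also depend on $\beta$. No constant depends on the wall, the potentials or the endpoints. The symbol $o(1)$ refers to $\beta\to\infty$ and is uniform in the same sense.

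## 3. Reformulation of the Main Result

### 3.1. A wall potential

After a rotation by a multiple of $\pi/2$,
$$
\mathcal H=\{s\ge0\},\qquad s(v)=v_2-\theta v_1,\qquad|\theta|\le1 .
$$
The rotation may exchange the two diagonals in the splitting rule and in the definition of $\Delta_\gamma$, which plays no role below. We call $s$ the *height*. It changes by at most $1$ along a bond, and $0\le s<2$ on $\mathcal B$. Reversing a contour preserves its weights, so we always assume that
$$
N:=y_1-x_1\ge0 .
$$

For a path $\gamma\subset\mathcal H$ define
$$
W(\gamma)=\varepsilon\sum_{i=0}^{|\gamma|-1}\big(1+s(\gamma_i)\big)^{-3},\qquad\varepsilon=\beta^{-6}e^{-\beta}.
$$
This quantity is additive under concatenation, and $W(\gamma)\le\varepsilon|\gamma|$.

**Theorem 2.** *Assume (P1)–(P3) with some $\chi>0$, and let $\beta$ be large. There are real numbers $\lambda,h$, depending on $\beta,\theta,\Phi$, such that the following holds for all distinct $x,y\in\mathcal B$ with $N\geq 0$. With $\Lambda=e^{\lambda N+h(y_2-x_2)}$,*

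$$
\Lambda\sum_{\gamma:x\mapsto y,\ \gamma\subset\mathcal H}w(\gamma)e^{W(\gamma)}\le C(1+N)^{-3/2},\tag{A}
$$
$$
\Lambda\,\mathcal Z^+(x,y)\ge c\,(1+N)^{-3/2},\tag{B}
$$
$$
\Lambda\,\mathcal Z(x,y)\le C.\tag{C}
$$

*Proof of Theorem 1, given Theorem 2.* Let $\gamma\subset\mathcal H$. A cluster of diameter $r$ on which $\Phi$ and $\tilde\Phi$ differ touches some bond $(\gamma_i,\gamma_{i+1})$ and contains a point of negative height. Hence $s(\gamma_i)\le2(r+1)$. A bond touches six plaquettes, so (P2) gives
$$
\Big|\log\frac{\tilde w(\gamma)}{w(\gamma)}\Big|
\le\sum_{i=0}^{|\gamma|-1}\big(1+s(\gamma_i)\big)^{-3}\sum_{r\ge1}12(2r+3)^3e^{-\chi\beta(r+1)}\le W(\gamma).
$$
The last step is $Ke^{-2\chi\beta}\le\varepsilon$. This is the only use of $\chi>1/2$.

By (A) and (B), $\tilde{\mathcal Z}^+\le\sum we^{W}\le C\mathcal Z^+$, where the sum is over contours in $\mathcal H$. By Cauchy–Schwarz,
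$$
(\mathcal Z^+)^2\le\Big(\sum we^{-W}\Big)\Big(\sum we^{W}\Big)\le\tilde{\mathcal Z}^+\cdot C\mathcal Z^+ .
$$
This proves (2.1). It follows that both $\Lambda\mathcal Z$ and $\Lambda\tilde{\mathcal Z}^+$ lie between $c(1+N)^{-3/2}$ and $C$. Since $|y_2-x_2-\theta N|<2$, both limits in (2.2) equal $(\lambda+\theta h)/(\beta\sqrt{1+\theta^2})$. ∎

### 3.2. Representation in terms of animals

We share each potential equally among the bonds that touch its cluster, and add a constant to make the shares non-negative. Let $n(\mathcal C,\gamma)$ be the number of bonds of $\gamma$ touching $\mathcal C$, and put $\delta_r=6e^{-\chi\beta(r+1)}$. For a bond $b$ of $\gamma$ and $r\ge1$, set
$$
\psi_r(b,\gamma)=\delta_r+\sum_{\mathcal C\text{ touches }b,\ \operatorname{diam}\mathcal C=r}\frac{\Phi(\mathcal C;\gamma)}{n(\mathcal C,\gamma)}\ \in[0,2\delta_r].
$$
With $\beta'=\beta+\sum_r\delta_r=\beta+o(1)$, we have $w(\gamma)=\prod_b\exp\big(-\beta'+\sum_r\psi_r(b,\gamma)\big)$. Define
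$$
p_0=1,\qquad p_r=e^{\psi_1+\dots+\psi_r}-e^{\psi_1+\dots+\psi_{r-1}}\quad(r\ge1).
$$
Then $\sum_{r\ge0}p_r=\exp(\sum_r\psi_r)$. Also $0\le p_r\le3\delta_r$ for $r\geq 1$, so that
$$
0\le p_r\le e^{-\chi\beta r}\qquad(r\ge0).\tag{3.1}
$$

An *animal* $\Gamma$ is a contour $\gamma$ together with an integer radius $r_b\ge0$ for each of its bonds. Its weight is
$$
q(\Gamma)=\prod_{b}e^{-\beta'}p_{r_b}(b,\gamma).
$$
Summing over the radii gives back $w(\gamma)$. The length $|\Gamma|$, the displacement $X(\Gamma)=(X_1,X_2)$, the reward $W(\Gamma)$ and the condition $\Gamma\subset\mathcal H$ all refer to the underlying path.

If $r_b\ge1$, the *box* of $b$ is the closed sup-norm ball of radius $r_b+2$ around the starting vertex of $b$. By (P1) and (P3), the factor $p_{r_b}(b,\gamma)$ is a translation invariant function of $b$ and of the bonds of $\gamma$ inside this box.

## 4. Irreducible decomposition of interfaces

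### 4.1. Cuts

A vertical line $\{v_1=j+\frac12\}$, $j\in\mathbb Z$, is a *cut* of an animal if the path crosses it exactly once and no box meets it. A cut separates $x$ from $y$. So an animal from $x$ to $y$ has at most $N$ cuts, and crosses each of them by a right step.

Let $\mathsf A_0$ be the family of animals without cuts. We break any other animal just after each bond that crosses a cut:
$$
\Gamma=\Gamma_{\mathsf l}\circ\Gamma_1\circ\dots\circ\Gamma_m\circ\Gamma_{\mathsf r},\qquad m\ge0.\tag{4.1}
$$
The pieces are described by two conditions.

- (i) The piece ends with a right step, and the line crossed by this step is its only cut.
- (ii) No vertex or box of the piece extends to the left of its starting point, and the path still obeys the splitting rule when a right step is put in front of it.

Let $\mathsf A_{\mathsf l}$ be the family of pieces satisfying (i), and $\mathsf A$ the family of those satisfying (i) and (ii). Let $\mathsf A_{\mathsf r}$ be the family of pieces that satisfy (ii) and have no cut; here the path may be closed or empty. In all four families, the paths are translated to start at the origin.

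Then $\Gamma_{\mathsf l}\in\mathsf A_{\mathsf l}$, $\Gamma_i\in\mathsf A$ and $\Gamma_{\mathsf r}\in\mathsf A_{\mathsf r}$. Conversely, every such concatenation is an animal with decomposition (4.1), since different pieces occupy different columns apart from their junctions. No box meets a cut, so $q(\Gamma)$ is a product of weights of the pieces, each depending on that piece alone.

### 4.2. The mass gap

Define the tilted weight $\hat q(\Gamma)=e^{\lambda X_1+hX_2}q(\Gamma)$. It also factorizes, and $\hat q=\Lambda q$ on animals from $x$ to $y$. The tilt replaces the factor $e^{-\beta'}$ of a right, left, up or down step by, respectively,
$$
\rho=e^{\lambda-\beta'},\qquad e^{-2\beta'}/\rho,\qquad u=e^{h-\beta'},\qquad d=e^{-h-\beta'} .
$$
We consider only the compact range
$$
\tfrac14\le\rho\le2,\qquad\max(u,d)\le\tfrac23 .\tag{4.2}
$$
Since $ud=e^{-2\beta'}$, we have $\min(u,d)\le e^{-\beta}$, and all four factors are at least $c(\beta)$.

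Let $R$ and $L$ be the numbers of right and left steps of $\Gamma$, and put $D=L+\sum_br_b$.

**Lemma 3.** *In the range (4.2), for each of the families $\mathsf A_0,\mathsf A_{\mathsf l},\mathsf A,\mathsf A_{\mathsf r}$,*
$$
\sum_\Gamma\hat q(\Gamma)\,e^{|\Gamma|/10+\chi\beta D/2}\le200 .
$$

*Proof.* Consider a line that is crossed by a right step. If it is also crossed leftwards, it carries at most twice as many right steps as left steps. Otherwise it is crossed exactly once, so it is a cut or it meets a box. There is at most one cut, and the box of $b$ meets $2r_b+4\le6r_b$ lines. Therefore
$$
R\le1+2L+6\sum_br_b .
$$
Multiply each summand by $20^{\,1+2L+6\sum r_b-R}\ge1$, apply (3.1), and sum over all sequences of steps and radii with no constraint. The result is at most $20\sum_{k\ge0}(e^{1/10}\kappa)^k$, where
$$
\kappa=\Big(\frac\rho{20}+u+d+\frac{400\,e^{\chi\beta/2-2\beta'}}{\rho}\Big)\sum_{r\ge0}\big(20^6e^{-\chi\beta/2}\big)^r\le\frac1{10}+\frac23+o(1).
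$$
For large $\beta$ we have $e^{1/10}\kappa\le9/10$. ∎

### 4.3. Choice of the tilt

Write $Y=s(X(\Gamma))$ for the height increment of a piece. Note that $|Y|\le|\Gamma|$.

**Lemma 4.** *There are $\lambda,h$ in the range (4.2) for which $\hat q$ is a probability measure $\mathbb P$ on $\mathsf A$, and*
$$
\mathbb EY=0,\qquad\mathbb Ee^{|\Gamma|/10}\le200,\qquad\mathbb P\big(|Y|\ge\tfrac12\big)\ge\tfrac14e^{-\beta}.\tag{4.3}
$$

*Proof.* By Lemma 3, the sums $F=\sum_{\mathsf A}\hat q$ and $\sum_{\mathsf A}X\hat q$ converge uniformly, so they are continuous in $(\rho,h)$. By the same lemma, pieces with $D\ge1$ contribute $o(1)$ to them.

A piece of $\mathsf A$ with $D=0$ is a vertical segment followed by one right step. Its displacement is $(1,j)$ or $(1,-j)$ with $j\ge0$, and its weight is $\rho u^j$ or $\rho d^j$ accordingly. Hence
$$
F=\frac{\rho}{1-\max(u,d)}+o(1).
$$
Thus $F<1$ at $\rho=1/4$ and $F>1$ at $\rho=2$. Also $F$ increases strictly with $\rho$, because $X_1\ge1$ on $\mathsf A$. So the equation $F=1$ has a unique solution $\rho(h)$, which is continuous in $h$.

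At the end of the range where $u=2/3$, we get $\rho=\frac13+o(1)$, $\mathbb EX_1=1+o(1)$ and
$$
\mathbb EX_2=\frac{\rho u}{(1-u)^2}+o(1)=2+o(1).
$$
Thus $\mathbb EY=2-\theta+o(1)>0$ there. In the same way, $\mathbb EY<0$ at the end where $d=2/3$. Some intermediate $h$ gives $\mathbb EY=0$.

The exponential moment is Lemma 3. If $|\theta|\ge1/2$, the displacement $(1,0)$ has $|Y|\ge1/2$, and its probability is at least $\rho\ge1/4$. If $|\theta|<1/2$, both displacements $(1,\pm1)$ have $|Y|\ge1/2$. Their total probability is at least $\rho(u+d)\ge e^{-\beta'}/2\ge e^{-\beta}/4$. ∎

These values of $\lambda$ and $h$ are fixed from now on.

## 5. Effective random walk

Let $\Gamma_1,\Gamma_2,\dots$ be independent with law $\mathbb P$, and put $S_m=X(\Gamma_1)+\dots+X(\Gamma_m)$. The first coordinate of $S_m$ increases by at least $1$ at each step, so
$$
\sum_{m\ge0}\mathbb P(S_m=v)\le1\qquad\text{for all }v.\tag{5.1}
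$$

The next proposition decides the competition between pinning and repulsion. For $s\ge-\beta^2$, define
$$
f(s)=(s+\beta^2)+\sqrt{s+\beta^2}.
$$
For $s\ge0$ we have $1+s\le f(s)\le C(1+s)$.

**Proposition 5.** *Let $s\ge0$ and $t=s+\beta^2$. For either sign,*
$$
\mathbb E\big[f(s\pm Y);\ s\pm Y\ge0\big]\le f(s)-\tfrac1{300}e^{-\beta}t^{-3/2}.\tag{5.2}
$$
*If $\Gamma$ is translated so as to start at a given lattice point of height $s$, then*
$$
\mathbb E\big[e^{2W(\Gamma)}f(s+Y);\ \Gamma\subset\mathcal H\big]\le f(s).\tag{5.3}
$$
*The same holds, with $-Y$ in place of $Y$, if $\Gamma$ is translated so as to end at that point.*

*Proof.* We use only (4.3), which does not distinguish between $Y$ and $-Y$. So we treat the plus sign.

STEP 1 (Gain from concavity). For $a\ge-t$ we have the identity
$$
f(s+a)=f(s)+f'(s)\,a-\frac{(\sqrt{t+a}-\sqrt t)^2}{2\sqrt t}.
$$
If $|a|\ge1/2$, then $|\sqrt{t+a}-\sqrt t|\ge1/(5\sqrt t)$, so the subtracted term is at least $t^{-3/2}/50$. Since $f\ge0$, $0<f'(s)\le2$ and $\mathbb EY=0$, the left side of (5.2) is at most
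$$
\mathbb E\big[f(s+Y);Y\ge-t\big]\le f(s)+2\,\mathbb E\big[|Y|;Y<-t\big]-\frac{t^{-3/2}}{50}\Big(\frac{e^{-\beta}}4-\mathbb P(Y<-t)\Big).
$$
The two terms involving $\{Y<-t\}$ are at most $Ke^{-t/20}$. As $t\ge\beta^2$, this is $o(1)\,e^{-\beta}t^{-3/2}$. This proves (5.2).

STEP 2 (Cost of the reward). Suppose that $\Gamma\subset\mathcal H$ has an endpoint at height $s$. Every vertex $v$ of $\Gamma$ satisfies $1+s\le(1+s(v))(1+|\Gamma|)$. Hence
$$
e^{2W}-1\le2We^{2W}\le2\varepsilon\,(1+s)^{-3}(1+|\Gamma|)^4e^{2\varepsilon|\Gamma|}.
$$
Also $f(s+Y)\le2t(1+|\Gamma|)$. By (4.3) and the inequality $t\le\beta^2(1+s)$,
$$
\mathbb E\big[(e^{2W}-1)f(s+Y);\Gamma\subset\mathcal H\big]\le K\varepsilon\,t\,(1+s)^{-3}\le K\varepsilon\beta^5t^{-3/2}=\frac K\beta\,e^{-\beta}t^{-3/2}.
$$
For large $\beta$, this is smaller than the gain in (5.2), and (5.3) follows. ∎

We also need two estimates on the walk without rewards. Their constants may depend on $\beta$ in any way. For lattice points $z,z'\in\mathcal H$, let
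$$
G(z,z')=\sum_{m\ge0}\mathbb P\big(z+S_m=z',\ z+S_i\in\mathcal H\text{ for all }i\le m\big).
$$

**Proposition 6.** *(a) If $n=z_1'-z_1\ge0$, then*
$$
G(z,z')\le C\,(1+s(z))\,(1+s(z'))\,(1+n)^{-3/2}.
$$
*(b) If $v\in\mathbb Z^2$, $|s(v)|\le3$ and $v_1\ge C$, then $\sum_m\mathbb P(S_m=v)\ge c\,v_1^{-1/2}$.*

The proof is given in Section 7.

## 6. Proof of Theorem 2

Claim (C) is immediate. By (4.1), Lemma 3 and (5.1), we have $\Lambda\mathcal Z\le200+200^2$.

### 6.1. Claim (A)

We must bound the sum of $\hat q(\Gamma)e^{W(\Gamma)}$ over animals $\Gamma\subset\mathcal H$ from $x$ to $y$.

STEP 1 (Long pieces). An animal without cuts has length at least $N$. By Lemma 3, such animals contribute at most $200\,e^{-(1/10-\varepsilon)N}$.

Next consider animals in which some piece of (4.1) is longer than $N/8$. There are at most $N+1$ pieces. Fix their number and the position of a long one, use $W\le\varepsilon|\Gamma|$, and drop all other constraints. By Jensen's inequality, $\mathbb Ee^{\varepsilon|\Gamma|}\le200^{10\varepsilon}$. So these animals contribute at most
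$$
K(N+1)^2\,200^{10\varepsilon N}e^{-(1/10-\varepsilon)N/8}\le K(N+1)^2e^{-N/100}.
$$
From now on, all pieces have length at most $N/8$.

STEP 2 (Two halves). Fix $\Gamma_{\mathsf l}$, ending at $z\in\mathcal H$, and $\Gamma_{\mathsf r}$, starting at $z'\in\mathcal H$. Then
$$
z_1\le x_1+N/8,\qquad z_1'\ge y_1-N/8 .
$$
Let $V$ be the line $\{v_1=x_1+N/2\}$. Let $W_1$ be the total reward of those $\Gamma_i$ that start strictly to the left of $V$, and $W_2$ that of those that end strictly to the right of $V$. Every $\Gamma_i$ is counted at least once, so
$$
e^{W(\Gamma_1)+\dots+W(\Gamma_m)}\le\tfrac12\big(e^{2W_1}+e^{2W_2}\big).
$$

STEP 3 (Optional stopping). Concatenate independent pieces starting from $z$, and put
$$
\Pi_i=\prod_{j\le i}e^{2W(\Gamma_j)}\mathbf 1_{\{\Gamma_j\subset\mathcal H\}} .
$$
By (5.3), $\Pi_i\,f(s(z+S_i))$ is a non-negative supermartingale; it is understood to be zero once $\Pi_i=0$. Let $T\le N$ be the first time at which $z+S_i$ is on $V$ or to its right. Then $W_1$ is the reward of the first $T$ pieces.

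Since the pieces are short, the horizontal distance from $z+S_T$ to $z'$ is at least $N/4$. By Proposition 6(a), the total weight of all continuations from $z+S_T$ to $z'$ is at most
$$
G(z+S_T,z')\le C\,f(s(z+S_T))\,(1+s(z'))\,N^{-3/2}.
$$
Therefore the words $\Gamma_1\circ\dots\circ\Gamma_m\subset\mathcal H$ of short pieces from $z$ to $z'$, weighted by $\hat q\,e^{2W_1}$, have total weight at most
$$
C(1+s(z'))N^{-3/2}\,\mathbb E\big[\Pi_Tf(s(z+S_T))\big]\le C\,(1+s(z))(1+s(z'))\,N^{-3/2}.
$$
The same bound holds with $W_2$. To see this, read the word backwards from $z'$ and use the last assertion of Proposition 5.

Finally, $1+s(z)\le3+|\Gamma_{\mathsf l}|$ and $1+s(z')\le3+|\Gamma_{\mathsf r}|$. The two end pieces earn a factor at most $e^{\varepsilon(|\Gamma_{\mathsf l}|+|\Gamma_{\mathsf r}|)}$. Summing over them with Lemma 3 proves (A). ∎

### 6.2. Claim (B)

For $N\le C$, it is enough to keep one self-avoiding path of bounded length, with all radii zero. If $N=0$, take the vertical segment from $x$ to $y$. Otherwise go up $N+2$ steps, right $N$ steps, and then down to $y$.

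Now let $N$ be large. Put $v=y-x-e_1$, so that $v_1=N-1$ and $|s(v)|\le3$. Consider words $\Gamma_1\circ\dots\circ\Gamma_m$ of pieces of $\mathsf A$, going from $0$ to $v$. Call such a word *good* if all its vertices have height at least $-|\Gamma_1|-3$.

STEP 1 (Cyclic shift). Given any word, choose a piece $\Gamma_i$ that contains a lowest vertex, and permute the pieces cyclically so that $\Gamma_i$ comes first. Before the permutation, all heights were at least the starting height of $\Gamma_i$ minus $|\Gamma_i|$. Relative to $\Gamma_i$, the permutation moves the earlier pieces by $v$ and leaves the later ones in place. Since $s(v)\ge-3$, the new word is good.

The permutation preserves the weight, and a word has at most $m\le N$ cyclic shifts. By Proposition 6(b), the good words have total weight at least
$$
\frac1N\sum_m\mathbb P(S_m=v)\ge c_0N^{-3/2},\qquad c_0=c_0(\beta)>0.\tag{6.1}
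$$

STEP 2 (The first piece is short). Fix $\Gamma_1$, of length $j$. A good word starting with $\Gamma_1$, raised by $j+3$, lies in $\mathcal H$. Its remaining pieces join two fixed points with heights in $[0,2j+6]$. The horizontal distance $n$ between these points satisfies
$$
1+n\ge\max(1,N-j)\ge N/(j+1).
$$
By Proposition 6(a), the remaining pieces have total weight at most $Cj^4N^{-3/2}$. Hence the good words with $|\Gamma_1|>J$ have total weight at most
$$
CN^{-3/2}\,\mathbb E\big[|\Gamma|^4;|\Gamma|>J\big].
$$
By (4.3), we can fix an integer $J=J(\beta)$ for which this is at most half of the bound (6.1). So the words whose heights all stay at least $-J-3$ have total weight at least $\frac12c_0N^{-3/2}$.

STEP 3 (Lifting). Let $\Gamma_{\mathsf l}$ consist of $J+4$ up steps and one right step, and let $\Gamma_{\mathsf r}$ consist of $J+4$ down steps, all with radius zero. Attach them to the words found in Step 2. This produces distinct animals from $x$ to $y$ inside $\mathcal H$, and multiplies each weight by $\rho(ud)^{J+4}\ge c$. Claim (B) follows. ∎

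## 7. Fluctuation estimates

It remains to prove Proposition 6. The arguments are classical. We give them in full to show that the constants do not depend on $\theta$ or $\Phi$.

STEP 1 (Local limit estimate). Each of the displacements $(1,0)$, $(1,1)$ and $(2,2)$ has probability at least $c$. For the last one, use the piece with zero radii and steps right, up, left, up, right, right.

Let $\mu=\mathbb EX$. Since $\mathbb EY=0$, we have $\mu=\mu_1(1,\theta)$, with $1\le\mu_1\le K$. Let $\varphi$ be the characteristic function of $X-\mu$, and let $X'$ be an independent copy of $X$. For $\xi\in[-\pi,\pi]^2$,
$$
1-|\varphi(\xi)|^2=\mathbb E\big[1-\cos\big(\xi\cdot(X-X')\big)\big]\ge c\,\big(2-\cos\xi_2-\cos(\xi_1+\xi_2)\big)\ge c|\xi|^2 .
$$
In particular, the covariance matrix $\Sigma$ of $X$ has eigenvalues in $[c,C]$. Third moments are bounded by (4.3), so $|\varphi(\xi)-e^{-\xi\cdot\Sigma\xi/2}|\le C|\xi|^3$. Hence, on $[-\pi,\pi]^2$,
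$$
\big|\varphi(\xi)^m-e^{-m\,\xi\cdot\Sigma\xi/2}\big|\le Cm|\xi|^3e^{-cm|\xi|^2}.
$$
Fourier inversion now gives, for all $m\ge1$ and $v\in\mathbb Z^2$,
$$
\big|\mathbb P(S_m=v)-g_m(v-m\mu)\big|\le Cm^{-3/2},\tag{7.1}
$$
where $g_m$ is the centred Gaussian density with covariance $m\Sigma$.

For part (b), there are at least $c\sqrt{v_1}$ values of $m$ with $|v_1-m\mu_1|\le\sqrt{v_1}$. For each of them $|v-m\mu|\le C\sqrt m$, so (7.1) gives $\mathbb P(S_m=v)\ge c/v_1$ when $v_1$ is large. This proves (b).

For arbitrary $v$, put $m_*=v_1/\mu_1$. Then
$$
g_m(v-m\mu)\le\frac Cm\,e^{-c(m-m_*)^2/m}\le\frac{C}{m+(m-m_*)^2}.
$$
Summing (7.1) over $m\ge k$ yields
$$
\sum_{m\ge k}\mathbb P(S_m=v)\le Ck^{-1/2}\qquad(k\ge1,\ v\in\mathbb Z^2).\tag{7.2}
$$

STEP 2 (Survival). We use Harris' inequality [H, EPW]: two square-integrable non-decreasing functions of finitely many independent real random variables have non-negative covariance.

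Fix $s\ge0$ and a sign. Let $U_i=\pm s(S_i)$, and let $E_k$ be the event that $s+U_i\ge0$ for all $i\le k$. Both $\mathbf 1_{E_k}$ and the positive part $U_k^+$ are non-decreasing functions of the increments of $U$. By Harris' inequality and $k$ applications of (5.2),
$$
\mathbb P(E_k)\,\mathbb EU_k^+\le\mathbb E\big[U_k^+;E_k\big]\le\mathbb E\big[f(s+U_k);E_k\big]\le f(s).
$$
By (4.3), $\mathbb EU_k=0$, $\mathbb EU_k^2\ge ck$ and $\mathbb EU_k^4\le Ck^2$. Hölder's inequality then gives
$$
2\,\mathbb EU_k^+=\mathbb E|U_k|\ge(\mathbb EU_k^2)^{3/2}(\mathbb EU_k^4)^{-1/2}\ge c\sqrt k .
$$
Therefore
$$
\mathbb P(E_k)\le C(1+s)k^{-1/2}.\tag{7.3}
$$

STEP 3 (Proof of (a)). By (5.1), $G\le1$, so we may assume $n\ge400$. Put $k=\lfloor n/400\rfloor$.

If the walk goes from $z$ to $z'$ in fewer than $3k$ steps, then the first coordinate of $S_{3k}$ is at least $n$. By (4.3), this has probability at most $200^{3k}e^{-n/10}\le e^{-n/20}$.

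For trajectories with at least $3k$ steps, keep the wall constraint only during the first $k$ steps and the last $k$ steps. Read the last $k$ steps backwards from $z'$. By (7.3), the two constraints have probabilities at most $C(1+s(z))k^{-1/2}$ and $C(1+s(z'))k^{-1/2}$. Given these $2k$ steps, the middle part has a prescribed displacement and at least $k$ steps, so by (7.2) its total weight is at most $Ck^{-1/2}$. Multiplying the three bounds proves (a). ∎

This completes the proof of Theorem 2, and hence of Theorem 1.

## References

[CHKS] J. Chen, M. Hegde, Y. H. Kim, C. Serio, *The 1:2:3 scaling relation for SOS level lines*, arXiv:2612.07964.

[CIV] M. Campanino, D. Ioffe, Y. Velenik, *Ornstein–Zernike theory for finite range Ising models above $T_c$*, Probab. Theory Related Fields 125 (2003).

[CKL] P. Caddeo, Y. H. Kim, E. Lubetzky, *On level line fluctuations of SOS surfaces above a wall*, Forum Math. Sigma 12 (2024), arXiv:2309.09106.

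[CMT] P. Caputo, F. Martinelli, F. L. Toninelli, *Multi-level pinning problems for random walks and self-avoiding lattice paths*, arXiv:1410.2694.

[DKS] R. Dobrushin, R. Kotecký, S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, American Mathematical Society, 1992.

[DSW] D. Denisov, A. Sakhanenko, V. Wachtel, *First-passage times for random walks with non-identically distributed increments*, Ann. Probab. 46 (2018), arXiv:1611.00493.

[DW] D. Denisov, V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015).

[EPW] J. D. Esary, F. Proschan, D. W. Walkup, *Association of random variables, with applications*, Ann. Math. Statist. 38 (1967).

[H] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).

[IST] D. Ioffe, S. Shlosman, F. L. Toninelli, *Interaction versus entropic repulsion for low temperature Ising polymers*, J. Stat. Phys. 158 (2015), arXiv:1407.3592.

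[IV] D. Ioffe, Y. Velenik, *Ballistic phase of self-interacting random walks*, in Analysis and Stochastics of Growth Processes and Interface Models, Oxford University Press, 2008.

[S] F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).
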